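\documentclass[12pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[onehalfspacing]{setspace}

\newtheorem{proposition}{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{On Optimal Behavior under Reverse Causality:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A decision maker who mistakes a consequence for an exogenous cause tends to
respond too weakly to his information. Spiegler (2021) obtained an exact
formula for this effect in a quadratic-normal model. I give a short,
self-contained proof of the formula. One weighted sum of the model's two
equations turns the decision maker's subjective loss into a square plus a
constant, from which his strategy can be read. There are no regression
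coefficients to solve for and no first-order condition. The argument
establishes uniqueness among mixed and non-linear strategies as well, and it
extends directly to any number of misperceived consequences.
\end{abstract}

\section{Introduction}

Effects are easily mistaken for causes. Think of a service manager who looks
at a demand indicator $\theta$ and then sets a staffing level $a$, hoping to
match the eventual workload $x$. Customer complaints $y$ rise with the
workload and fall with staffing. The manager reads his records differently.
To him, complaints are an outside shock, and they go together with heavy
workloads because they \textit{create} work. Figure 1 draws the two accounts
as directed acyclic graphs (DAGs), in the manner of Pearl (2009).
\[
\begin{array}{ccc}
\begin{array}{ccccc}
\theta & \rightarrow & a & & \\
& \searrow & \downarrow & \searrow & \\
& & x & \rightarrow & y
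\end{array}
& \qquad &
\begin{array}{ccccc}
\theta & \rightarrow & a & & \\
& \searrow & \downarrow & & \\
& & x & \leftarrow & y
\end{array}
\\
\text{The truth, }G^{\ast} & & \text{The manager's view, }G
\end{array}
\tag{Figure 1}
\]

How does such a decision maker (DM) behave? Spiegler (2021) posed this
question within the Bayesian-network framework of Spiegler (2016), where an
agent fits his own DAG to long-run data and optimizes against the result (see
Ambuehl et al. (2026) for a survey, and Esponda and Pouzo (2016) for a general
treatment of misspecified models). His main result is that with quadratic loss
and normal noise, the DM divides the state by $1+\gamma+\tau(1-\lambda)$,
where a rational DM would divide it by $1+\gamma$. Here $\gamma$ and
$\lambda$ are the strengths of the action's direct effects on $x$ and $y$, and
$\tau$ is a ratio of noise variances.

Spiegler's proof, the only one I know of, works by reconstructing the DM's
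regression.\footnote{All comparisons are with the arXiv text of Spiegler
(2021). I have not consulted the later journal version.} It posits an equation
for $x$ with four unknown coefficients and derives a first-order condition in
terms of them. It then solves a signal-extraction problem, substitutes the
solution through a chain of conditional expectations, and shows that $E(y)=0$.
Finally, it matches coefficients and checks that the first-order condition is
not degenerate.

Most of this work can be avoided, because the denominator is already in the
model. The DM cares only about the gap $x-a$. The equation for $x$ gives one
expression for this gap, in which the action has slope $-(1+\gamma)$. The
equation for $y$ gives another, in which it has slope $-(1-\lambda)$. Adding
them with weights $1$ and $\tau$ produces the denominator, together with a
noise term about which $y$ carries no information. The subjective loss is then
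explicit, and its minimum can be found by inspection.

The ingredients are not new. The two expressions for $x$ appear in Spiegler's
proof, as does the idea of averaging to obtain $E(y)=0$. Weighting by inverse
variances is classical, and splitting off an uncorrelated residual is the
textbook way to condition normal variables (Anderson (2003, Ch.~2)). It is
also what lies behind the signal-extraction formula. My contribution is to
apply this device to the gap $x-a$ at the outset, so that the regression never
has to be set up or solved.

\section{The Model}

The setting is that of Spiegler (2021). The DM learns a state
$\theta\sim N(0,\sigma_{\theta}^{2})$, picks an action $a\in\mathbb{R}$, and
incurs the loss $(x-a)^{2}$. Outcomes are generated by
\begin{align}
x&=\theta-\gamma a+\varepsilon \label{x}\\
y&=x-\lambda a+\eta \label{y}
\end{align}
where $\gamma,\lambda\in[0,1]$. The shocks
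$\varepsilon\sim N(0,\sigma_{\varepsilon}^{2})$ and
$\eta\sim N(0,\sigma_{\eta}^{2})$ have positive variances, and they are
independent of each other and of $(\theta,a)$. Write
\[
\tau=\sigma_{\varepsilon}^{2}/\sigma_{\eta}^{2}
\]

A strategy specifies a distribution $p(a\mid\theta)$ for each state. Together
with (\ref{x})--(\ref{y}), it generates a long-run distribution $p$ over
$(\theta,a,x,y)$, to which $E$, $\Var$ and $\Cov$ refer. Strategies may be
mixed and non-linear. I require only that $E(a^{2})<\infty$, which keeps
expected losses finite and is automatic when $p$ is Gaussian, as it is in
Spiegler's analysis.\medskip

\noindent\textit{The rational benchmark}

\noindent A DM who knows (\ref{x}) faces the expected loss
$(\theta-(1+\gamma)a)^{2}+\sigma_{\varepsilon}^{2}$. He therefore plays
$\theta/(1+\gamma)$.\medskip

\noindent\textit{The subjective loss}

\noindent Our DM instead fits the DAG $G$ to $p$. Since $y$ has no parents in
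$G$, while $x$ has the parents $\theta,a,y$, his belief is
\[
p_{G}(x\mid\theta,a)=\int p(y)\,p(x\mid\theta,a,y)\,dy
\]
The loss he expects from action $a$ in state $\theta$ is thus
\begin{equation}
L(\theta,a)=\int p(y)\,E\left[(x-a)^{2}\mid\theta,a,y\right]dy \label{L}
\end{equation}
A strategy is \textit{subjectively optimal} if in every state $\theta$ it puts
probability one on minimizers of $L(\theta,\cdot)$, where $L$ is computed from
the distribution $p$ that the strategy itself generates.\medskip

\noindent\textit{Comment: What the DM holds fixed}

\noindent The marginal $p(y)$ depends on the long-run strategy, but the DM
takes it as given when he compares actions, as in the personal equilibrium of
Spiegler (2016). The conditional $p(x\mid\theta,a,y)$ does not depend on the
strategy. For every pair $(\theta,a)$, played or not, equations
(\ref{x})--(\ref{y}) give $(x,y)$ a bivariate normal density, and
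$p(x\mid\theta,a,y)$ is derived from that density. Spiegler (2021) computes
it under the same convention.

\section{Analysis}

Here is Spiegler's result, with uniqueness made explicit. The proof uses one
fact from probability: jointly normal variables that are uncorrelated are
independent.\medskip

\begin{proposition}[Spiegler (2021)]
\label{main}There is exactly one subjectively optimal strategy, namely
\[
a_{G}(\theta)=\frac{\theta}{1+\gamma+\tau(1-\lambda)}
\]
\end{proposition}

\begin{proof}
Let $k=1+\gamma+\tau(1-\lambda)>0$ and $w=\varepsilon-\tau\eta$. Equations
(\ref{x}) and (\ref{y}) say that
\[
x-a=\theta-(1+\gamma)a+\varepsilon
\qquad\text{and}\qquad
x-a=y-(1-\lambda)a-\eta
\]
Add $\tau$ times the second to the first:
\begin{equation}
(1+\tau)(x-a)=\theta-ka+\tau y+w \label{key}
\end{equation}
Given $(\theta,a)$, the variable $y$ is a constant plus $\varepsilon+\eta$.
It is therefore independent of $w$, because
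$\Cov(\varepsilon+\eta,w)=\sigma_{\varepsilon}^{2}-\tau\sigma_{\eta}^{2}=0$.
So (\ref{L}) becomes
\begin{align*}
(1+\tau)^{2}L(\theta,a)
&=\int p(y)\left[(\theta-ka+\tau y)^{2}+\Var(w)\right]dy\\
&=\left(\theta-ka+\tau E(y)\right)^{2}+\tau^{2}\Var(y)+\Var(w)
\end{align*}
Hence a strategy is subjectively optimal if and only if it always plays the
action that makes the square vanish:
\begin{equation}
ka=\theta+\tau E(y) \label{opt}
\end{equation}

By (\ref{x})--(\ref{y}), $E(y)=-(\gamma+\lambda)E(a)$. The strategy
$a=\theta/k$ thus has $E(y)=0$ and satisfies (\ref{opt}). Conversely,
averaging (\ref{opt}) gives $kE(a)=-\tau(\gamma+\lambda)E(a)$. This forces
$E(a)=0$, hence $E(y)=0$ and $a=\theta/k$.
\end{proof}\medskip

Identity (\ref{key}) also accounts for the properties of $a_{G}$ that
Spiegler (2021) emphasizes.\medskip

\noindent\textit{Why }$\tau$\textit{ matters}

\noindent The two expressions for $x-a$ could be added with any weights, and
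the sum would be a true equation. Only the ratio $1:\tau$ leaves a noise term
that is unrelated to $y$, so this is the equation that the DM finds in his
data. His mistake comes afterwards, when he replaces $y$ by its unconditional
mean. He thereby gives weight $\tau$ to an expression for the gap that, as he
sees it, has nothing to do with $\theta$.\medskip

\noindent\textit{Why }$\lambda=1$\textit{ protects the DM}

\noindent With $y$ replaced by zero, the first expression recommends solving
$\theta-(1+\gamma)a=0$, while the second recommends solving $(1-\lambda)a=0$.
For $\lambda<1$, the second pulls the action toward zero. For $\lambda=1$,
every action satisfies it, and the DM ends up at the rational benchmark.

\section{Two Variations}

The same argument handles two more general settings. In each, subjective
optimality is defined as before.

\subsection{Many Consequences Mistaken for Causes}

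Replace (\ref{y}) with $n$ equations
\[
y_{i}=x-\lambda_{i}a+\eta_{i}\qquad i=1,\dots,n
\]
where $\lambda_{i}\in[0,1]$ and $\eta_{i}\sim N(0,\sigma_{i}^{2})$ with
$\sigma_{i}^{2}>0$. All shocks are independent of one another and of
$(\theta,a)$. The DM regards each $y_{i}$ as a separate exogenous cause of
$x$. Accordingly, the expectation in (\ref{L}) conditions on
$y_{1},\dots,y_{n}$, and it is integrated against $\prod_{i}p(y_{i})$. Let
$\tau_{i}=\sigma_{\varepsilon}^{2}/\sigma_{i}^{2}$. The fitted regression now
has $n+2$ correlated regressors, but again there is no need to solve
it.\medskip

\begin{proposition}
The unique subjectively optimal strategy is
\[
a(\theta)=\frac{\theta}{1+\gamma+\sum_{i}\tau_{i}(1-\lambda_{i})}
\]
\end{proposition}

\begin{proof}
Let $k$ be the denominator and $w=\varepsilon-\sum_{i}\tau_{i}\eta_{i}$.
Adding the $n+1$ expressions for $x-a$ with weights
$1,\tau_{1},\dots,\tau_{n}$ gives
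\[
\Big(1+\sum_{i}\tau_{i}\Big)(x-a)=\theta-ka+\sum_{i}\tau_{i}y_{i}+w
\]
Since $\Cov(\varepsilon+\eta_{i},w)=0$ for every $i$, the variable $w$ is
independent of $(y_{1},\dots,y_{n})$ given $(\theta,a)$. The subjective loss
is therefore a positive multiple of
$(\theta-ka+\sum_{i}\tau_{i}E(y_{i}))^{2}$ plus a constant. As
$E(y_{i})=-(\gamma+\lambda_{i})E(a)$, optimality is equivalent to
\[
ka=\theta-E(a)\sum_{i}\tau_{i}(\gamma+\lambda_{i})
\]
The strategy $\theta/k$ satisfies this condition. Averaging shows that any
strategy that satisfies it has $E(a)=0$, and so equals $\theta/k$.
\end{proof}\medskip

Thus, each misperceived consequence adds its own term to the denominator,
whatever other consequences the DM misperceives.

\subsection{An Arbitrary Distribution of the State}

Return to a single $y$, with $k=1+\gamma+\tau(1-\lambda)$, and let $\theta$
have any distribution with mean $\mu$ and finite variance.\medskip

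\begin{proposition}
The unique subjectively optimal strategy is
\[
a(\theta)=\frac{\mu}{1+\gamma}+\frac{\theta-\mu}{k}
\]
\end{proposition}

\begin{proof}
The derivation of (\ref{opt}) did not use the normality or the mean of
$\theta$. Condition (\ref{opt}) is equivalent to the pair of conditions
\[
k(a-E(a))=\theta-\mu
\qquad\text{and}\qquad
kE(a)=\mu+\tau E(y)
\]
Now $E(y)=\mu-(\gamma+\lambda)E(a)$ and
$k+\tau(\gamma+\lambda)=(1+\tau)(1+\gamma)$. The second condition therefore
says that $E(a)=\mu/(1+\gamma)$, and the first then gives the formula.
\end{proof}\medskip

The DM's average action is the rational one. His error affects only his
response to deviations of the state from its mean. This is in the spirit of
Spiegler (2020), who studies when a wrong DAG yields forecasts that are
correct on average.

\section{Conclusion}

Spiegler's formula follows from adding two equations and noting that one
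covariance is zero. The sum is an identity that holds in the true model, and
the whole of the reverse-causality error consists in evaluating one of its
terms at the unconditional mean. Because this yields the subjective loss
itself, existence and uniqueness come together, and additional misperceived
consequences only add terms to the sum.

\begin{thebibliography}{9}

\bibitem{abt} Ambuehl, S., R. Bhui and H. C. Thysen (2026), Mental Models of
Causal Structure in Economics and Psychology, arXiv:2603.29070.

\bibitem{anderson} Anderson, T. W. (2003), \textit{An Introduction to
Multivariate Statistical Analysis}, 3rd edition, Wiley.

\bibitem{ep} Esponda, I. and D. Pouzo (2016), Berk-Nash Equilibrium: A
Framework for Modeling Agents with Misspecified Models, \textit{Econometrica}
84, 1093--1130.

\bibitem{pearl} Pearl, J. (2009), \textit{Causality: Models, Reasoning and
Inference}, 2nd edition, Cambridge University Press.

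\bibitem{s16} Spiegler, R. (2016), Bayesian Networks and Boundedly Rational
Expectations, \textit{Quarterly Journal of Economics} 131, 1243--1290.

\bibitem{s20} Spiegler, R. (2020), Can Agents with Causal Misperceptions be
Systematically Fooled?, \textit{Journal of the European Economic Association}
18, 583--617.

\bibitem{s21} Spiegler, R. (2021), On the Behavioral Consequences of Reverse
Causality, arXiv:2110.12218.

\end{thebibliography}

\end{document}
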